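\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title[Independent sets in the percolated hypercube]{The expected number of independent sets in the percolated hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kronenberg and Spinka found an asymptotic formula for the expected number of independent sets in the random subgraph $Q_{d,p}$ of the hypercube when $p\ge \frac{C\log d}{d^{1/3}}$. We give a short proof of this formula and of its extension to the hard-core model. H\"older's inequality and inclusion--exclusion replace the entropy method, the second stage of Sapozhenko's container algorithm and the cluster expansion. The proof works for all $p\ge \frac{C\log^3 d}{d}$, whereas the leading-order formula is known to fail for $p=o(\frac1d)$.
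\end{abstract}

\maketitle

\section{Introduction and main results}

Write $i(G)$ for the number of independent sets of a graph $G$, and $Q_d$ for the hypercube $\{0,1\}^d$. A classical theorem of Korshunov and Sapozhenko~\cite{KoSa} says that
\[ i(Q_d)=(1+o(1))\cdot 2\sqrt e\cdot 2^{2^{d-1}} , \]
and Jenssen and Perkins~\cite{JP} turned this into a full asymptotic expansion. Kronenberg and Spinka~\cite{KS} considered the random graph $Q_{d,p}$, in which the edges of $Q_d$ are present independently with probability $p$. Their main result~\cite[Theorem~1.1]{KS} is the following formula, for $p\ge\frac{C\log d}{d^{1/3}}$. We give a simpler proof, which also covers a larger range.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for $\frac{C\log^3 d}{d}\le p\le 1$,
\[ \E i(Q_{d,p}) = 2\cdot 2^{2^{d-1}}\exp\left[\tfrac12(2-p)^d+\left(a(p)\tbinom d2-\tfrac14\right)2^d(1-\tfrac p2)^{2d}+O\left(d^42^d(1-\tfrac p2)^{3d}\right)\right], \]
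where $a(p):=\frac{(1+(1-p)^2)^2}{(2-p)^4}-\frac14$.
\end{thm}

In particular, the expression in square brackets is $(\frac12+o(1))(2-p)^d$. Kronenberg and Spinka asked how small $p$ may be in this last statement, and showed that it is false for $p=o(\frac1d)$~\cite[Section~6]{KS}. Theorem~\ref{thm:main} answers their question up to a factor of $\log^3 d$. Earlier, Jenssen, Malekshahian and Park~\cite{JMP} noted that their refined containers reach $p=d^{-1/2+o(1)}$. Geisler, Kang, Sarantis and Wdowinski~\cite{GKSW} optimized the argument of~\cite{KS} to reach $p\ge\frac{C\log^{3/2}d}{\sqrt d}$, for a class of graphs which includes $Q_d$.

\subsection{The hard-core model}

The \textbf{partition function} of the hard-core model on $G$ at \textbf{fugacity} $\lambda>0$ is $Z(G,\lambda):=\sum_I\lambda^{|I|}$, where $I$ ranges over the independent sets of $G$. Theorem~\ref{thm:main} is the case $\lambda=1$ of the next result.

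\begin{thm}\label{thm:general}
For every $\lambda_0>0$ there is $C_0\ge1$ such that the following holds. If
\begin{equation}\label{eq:cond}
\lambda\le\lambda_0\qquad\text{and}\qquad \lambda^3p\ge\frac{C_0\log^3d}{d},
\end{equation}
then
\[ \E Z(Q_{d,p},\lambda)=2(1+\lambda)^{2^{d-1}}\exp\left[\tfrac\lambda2 2^d\alpha^d+\left(a\tbinom d2-\tfrac14\right)\lambda^22^d\alpha^{2d}+O\left(d^4\lambda^32^d\alpha^{3d}\right)\right], \]
where
\[ \alpha:=1-\frac{\lambda p}{1+\lambda}\qquad\text{and}\qquad a:=\frac{(1+\lambda)^2(1+\lambda(1-p)^2)^2}{4(1+\lambda-\lambda p)^4}-\frac14 . \]
\end{thm}

Since $\lambda^3p\ge(\lambda p)^3$, this contains~\cite[Theorem~1.6]{KS}, where the assumption is $\lambda p\ge\frac{C\log d}{d^{1/3}}$.

\subsection{The positive-temperature model}

Let $\cE$ and $\cO$ be the even and odd sides of $Q_d$, and put
\[ n:=2^{d-1},\qquad q:=1-p,\qquad r:=\frac{\lambda}{1+\lambda},\qquad f(k):=\frac{1+\lambda q^k}{1+\lambda}=1-r(1-q^k), \]
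with $0^0=1$. Then $f$ is non-increasing, $f(0)=1$ and $f(1)=\alpha$. As in~\cite{KS}, we start from linearity of expectation:
\[ Z:=\E Z(Q_{d,p},\lambda)=\sum_{A\subset\cE,\ B\subset\cO}\lambda^{|A|+|B|}q^{e(A,B)}, \]
where $e(A,B)$ counts the edges of $Q_d$ between $A$ and $B$. We write $Z[P]$ for the part of this sum coming from pairs $(A,B)$ with property $P$. Let $d_A(v)$ be the number of neighbors of $v$ in $A$. For fixed $A$, the sum over $B$ equals $(1+\lambda)^nw(A)$, where
\[ w(A):=\lambda^{|A|}\prod_{v\in\cO}f(d_A(v)) \]
is the \textbf{weight} of $A$.

\subsection{Proof outline}

We use two thresholds,
\[ \kappa:=\tfrac23rn\qquad\text{and}\qquad\psi:=\tfrac45rd . \]
Call $v\in\cO$ \textbf{light} for $A$ if $1\le d_A(v)<\psi$, and \textbf{heavy} if $d_A(v)\ge\psi$. Almost all of $Z$ comes from pairs in which exactly one of $A,B$ has size at most $\kappa$, and the formula is produced by the 2-linked components of this set which have one or two vertices. The difficulty lies in showing that large components are negligible.

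In~\cite{KS,GKSW}, a large component is approximated in two stages, following Sapozhenko~\cite{Sap} and Galvin~\cite{Gal}, and is then reconstructed using an entropy lemma of Peled and Spinka~\cite{PS}. Our main observation is that the first stage is enough, provided that we split into cases according to the number of light vertices of the component itself. That stage, a simple random sample, gives a set $F$ which contains the heavy vertices and is contained in the neighborhood of $A$. Given $F$, H\"older's inequality shows that each light vertex costs a factor $e^{-crp}$, which disposes of components with many light vertices. If there are few light vertices, we can afford to list them. This reveals the whole neighborhood of $A$, and then the trivial count suffices. Finally, all weights are non-negative, so the two terms of the formula follow from Bonferroni's inequality, and there is no series whose convergence must be checked.

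Several ingredients are borrowed. The weights come from~\cite{KS}, and the reduction to a polymer model follows~\cite{JP,KS}. Light vertices appear in~\cite[Section~4.3]{KS}, where they are used for a global estimate. The random sample, and the recovery of a set from its neighborhood, are Sapozhenko's. Our use of H\"older's inequality is a version of the comparison with $K_{d,d}$ due to Kahn~\cite{Kahn} and Galvin and Tetali~\cite{GT}; that it can replace entropy in this comparison was observed by Lubetzky and Zhao~\cite{LZ}.

\subsection{Notation}

We write $N(S)$ for the neighborhood of $S$ in $Q_d$. A set is \textbf{$\ell$-linked} if it is connected when vertices at distance at most $\ell$ are declared adjacent. The positive constants $c,C$ and all implicit constants depend only on $\lambda_0$, and not on $C_0$. We assume throughout that~\eqref{eq:cond} holds and that $d$ is large. Then $r\le\lambda\le Cr$ and $r^3pd\ge\log^2d$, so that
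\begin{equation}\label{eq:params}
r\ge d^{-1/3}\qquad\text{and}\qquad rpd\ge r^2pd\ge\log^2d .
\end{equation}
Since $e^{-\lambda p}\le\alpha\le e^{-rp}$, the weight $x:=\lambda\alpha^d$ of a singleton satisfies
\begin{equation}\label{eq:x}
d^{-1/3}e^{-\lambda pd}\le x\le d^{-\omega(1)} .
\end{equation}

\subsection{Preliminaries}

We use the Chernoff bound $\Pr(\Bin(M,r)\le\frac45Mr)\le e^{-Mr/50}$ and the edge-isoperimetric inequality for the hypercube~\cite{Harper,Hart}.

\begin{lemma}\label{lem:iso}
At least $|W|\log_2(2^d/|W|)$ edges of $Q_d$ leave any non-empty vertex set $W$.
\end{lemma}

Two vertices of $Q_d$ have at most two common neighbors. Hence
\begin{equation}\label{eq:codeg}
|N(A)|\ge kd-2\tbinom k2=k(d-k+1)\qquad\text{whenever $A\subset\cE$ and }|A|=k .
\end{equation}
We also need a standard count.

\begin{lemma}\label{lem:linked}
A given vertex lies in at most $(4d^\ell)^{k-1}$ $\ell$-linked sets of size $k$.
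\end{lemma}
\begin{proof}
Traverse a spanning tree depth first. Each of the $2(k-1)$ steps is forward or backward, and each of the $k-1$ forward steps has at most $d^\ell$ possible destinations.
\end{proof}

\subsection{Organization}

Section~\ref{sec:warmup} sets up H\"older's inequality and gives a first application. Section~\ref{sec:polymer} reduces $Z$ to a polymer model, using a bound which is proved in Section~\ref{sec:weights}. Section~\ref{sec:expectation} completes the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:open} discusses what remains open.

\section{Warm-up}\label{sec:warmup}

We begin by showing that $A$ and $B$ are rarely both large. The two lemmas used for this are also the tools for the main estimate.

\begin{prop}\label{prop:both}
$Z[\,|A|,|B|>\kappa\,]\le(1+\lambda)^ne^{-rn/25}$.
\end{prop}

For $0\le k\le d$, define
\[ z_k:=\tbinom dk\lambda^kf(k)^d=\Pr(\Bin(d,r)=k)\,(1+\lambda q^k)^d . \]
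Note that $z_0=1$. The first lemma is a case of Finner's generalization of H\"older's inequality~\cite{Finner}, and holds for all $\lambda$ and $p$.

\begin{lemma}\label{lem:holder}
For any functions $h_v\colon\{0,\dots,d\}\to[0,\infty)$, $v\in\cO$,
\[ \sum_{A\subset\cE}w(A)\prod_{v\in\cO}h_v(d_A(v))\le\prod_{v\in\cO}\Big(\sum_{k=0}^dz_kh_v(k)^d\Big)^{1/d} . \]
\end{lemma}
\begin{proof}
Give the points $0$ and $1$ masses $1$ and $\lambda$, and view $A$ as a point of the product space $\{0,1\}^\cE$. The left-hand side is $\int\prod_v\phi_v^{1/d}$, where $\phi_v:=f(d_A(v))^dh_v(d_A(v))^d$ is a function of the coordinates in $N(v)$. A coordinate $u$ is an argument of exactly $d$ of these functions, and H\"older's inequality in this coordinate gives
\[ \int_u\,\prod_{v\in N(u)}\phi_v^{1/d}\le\prod_{v\in N(u)}\Big(\int_u\phi_v\Big)^{1/d} . \]
The resulting integrand has the same form, with one coordinate fewer. Once every coordinate has been treated, $\phi_v$ has been replaced by its integral over $\{0,1\}^{N(v)}$, which is $\sum_kz_kh_v(k)^d$.
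\end{proof}

\begin{lemma}\label{lem:local}
Assume only that $\lambda\le2\lambda_0$ and $rpd\ge\log^2d$. There is $c_0=c_0(\lambda_0)>0$ such that, with $\theta:=c_0rp$,
\[ \sum_{1\le k<\psi}z_k\le e^{-2\theta d}\qquad\text{and}\qquad\sum_{k\ge\psi}z_k\le(1+\lambda q^\psi)^d\le1+e^{-\theta d} . \]
\end{lemma}
\begin{proof}
Fix $K\ge99$ with $(1+2\lambda_0)e^{-K}\le\frac1{100}$, and let $c_0:=\frac1{3(K+1)}$. For $1\le k\le K/p$ we have $1-q^k\ge\frac{pk}{1+pk}\ge\frac{pk}{K+1}$. Thus $f(k)\le e^{-3\theta k}$ and $z_k\le(\lambda de^{-3\theta d})^k$. For $k>K/p$ we have $\lambda q^k\le\lambda e^{-K}\le r/100$. By the Chernoff bound, the terms with $K/p<k<\psi$ therefore sum to at most $e^{-rd/50}e^{rd/100}\le e^{-3\theta d}$. As $e^{-\theta d}=d^{-\omega(1)}$, the first sum is at most $(2\lambda d+1)e^{-3\theta d}\le e^{-2\theta d}$.

The second claim follows from the second formula for $z_k$ and from $q^\psi\le e^{-4rpd/5}$.
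\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:both}]
Let $Z'$ be the value of $Z$ at fugacity $\lambda':=e^{1/4}\lambda$. The two lemmas, applied at this fugacity with $h_v\equiv1$, give $Z'\le(1+\lambda')^n3^{n/d}$. Also $\frac{1+\lambda'}{1+\lambda}=1+r(e^{1/4}-1)\le e^{0.285r}$. Hence
\[ Z[\,|A|,|B|>\kappa\,]\le e^{-\kappa/2}Z'\le(1+\lambda)^n\exp\left(-\tfrac13rn+0.285rn+\tfrac{2n}d\right), \]
and the claim follows since $r\ge d^{-1/3}$.
\end{proof}

\section{The polymer model}\label{sec:polymer}

A \textbf{polymer} is a non-empty 2-linked subset of $\cE$ with at most $\kappa$ vertices. Two polymers are \textbf{compatible} if their neighborhoods are disjoint. Otherwise we write $\gamma\not\sim\gamma'$; in particular $\gamma\not\sim\gamma$. A \textbf{configuration} is a set $\Theta$ of pairwise compatible polymers. Let $\cA$ be the family of subsets of $\cE$ all of whose 2-linked components are polymers. Passing to components is a bijection from $\cA$ to the configurations, and $w$ is multiplicative over components. Thus
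\[ \Xi:=\sum_\Theta\prod_{\gamma\in\Theta}w(\gamma)=\sum_{A\in\cA}w(A)\ge1 . \]

\begin{prop}\label{prop:reduction}
$Z=2(1+\lambda)^n\,\Xi\cdot\big(1+O(e^{-n/d^5})\big)$.
\end{prop}

The proof needs the following bound, which is established in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:polymers}
For $j\in\{1,3\}$,
\[ \sum_{\gamma\text{ polymer},\ |\gamma|\ge j}w(\gamma)e^{|N(\gamma)|/d^3}=O\big(nd^{2j-2}x^j\big) . \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Put $\varepsilon:=e^{-n/d^5}$. By inclusion--exclusion and the symmetry between the sides,
\[ Z=2Z[\,|A|\le\kappa\,]-Z[\,|A|,|B|\le\kappa\,]+Z[\,|A|,|B|>\kappa\,] . \]
The last term is at most $\varepsilon(1+\lambda)^n$ by Proposition~\ref{prop:both}. For the other two, Lemma~\ref{lem:polymers} with $j=1$ and~\eqref{eq:x} give
\begin{equation}\label{eq:tail}
\sum_{A\in\cA:\ |N(A)|>n/d}w(A)\le e^{-n/d^4}\prod_\gamma\left(1+w(\gamma)e^{|N(\gamma)|/d^3}\right)\le e^{-n/d^4+O(nx)}\le\varepsilon .
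\end{equation}
Every $A$ with $|A|\le\kappa$ lies in $\cA$, and every other $A$ has $|N(A)|\ge|A|>n/d$. So
\[ Z[\,|A|\le\kappa\,]=(1+\lambda)^n(\Xi+O(\varepsilon)) . \]
Now fix $A$ with $|N(A)|\le n/d$, and choose $B$ with probability proportional to $\lambda^{|B|}q^{e(A,B)}$. Each vertex of $\cO\setminus N(A)$ belongs to $B$ independently with probability $r$, and there are at least $\frac56n$ such vertices. By the Chernoff bound, $\Pr(|B|\le\kappa)\le e^{-rn/60}\le\varepsilon$. Together with~\eqref{eq:tail}, this gives $Z[\,|A|,|B|\le\kappa\,]\le(1+\lambda)^n(\varepsilon\Xi+\varepsilon)$.
\end{proof}

\section{Bounding the weight of polymers}\label{sec:weights}

Call a polymer $A$ \textbf{large} if $|A|>d/2$. Write $L(A)$ and $H(A)$ for its sets of light and heavy vertices, which partition $N(A)$. Its \textbf{closure} is $[A]:=\{u\in\cE:N(u)\subset N(A)\}$. We sort the large polymers by a single integer parameter, setting
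\[ \cG_t:=\big\{A\text{ large polymer}:\ |N(A)|-|[A]|+|L(A)|=t\big\} . \]

\begin{lemma}\label{lem:t}
If $A\in\cG_t$, then
\[ e(N(A),\cE\setminus[A])\le dt,\qquad|[A]|\le|N(A)|\le7dt\qquad\text{and}\qquad t\ge d^2/10 . \]
\end{lemma}
\begin{proof}
Let $g:=|N(A)|$. The edges leaving $[A]\cup N(A)$ are those between $N(A)$ and $\cE\setminus[A]$, and there are $d(g-|[A]|)\le dt$ of them. In particular $|[A]|\le g$, and Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:iso}
dt\ge g\log_2(n/g) .
\end{equation}
If $g\le\frac9{10}n$, this yields $g\le7dt$. If $g>\frac9{10}n$, then $|H(A)|\le d\kappa/\psi=\frac56n$ shows that $t\ge|L(A)|\ge n/15$, and again $g\le7dt$.

Applying~\eqref{eq:codeg} to $\lfloor d/2\rfloor$ vertices of $A$ gives $g\ge d^2/4$. The bound on $t$ now follows from~\eqref{eq:iso} if $g\le\sqrt n$, and from $g\le7dt$ otherwise.
\end{proof}

Fix $t\ge d^2/10$. An \textbf{approximation} is a pair of sets $F\subset U\subset\cO$ with $|U|\le d^5t$. It \textbf{approximates} $A\in\cG_t$, written $A\approx(F,U)$, if
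\[ H(A)\subset F\subset N(A)\subset U . \]

\begin{lemma}\label{lem:count}
There is a family of at most $n\exp\big(\frac{Ct\log^2d}{rd}\big)$ approximations such that each $A\in\cG_t$ is approximated by one of them.
\end{lemma}

\begin{lemma}\label{lem:given}
For every approximation $(F,U)$,
\[ \sum_{A\in\cG_t:\ A\approx(F,U)}w(A)\le2\exp\left(-\frac{cr^2pt}{\log d}\right) . \]
\end{lemma}

We first deduce Lemma~\ref{lem:polymers} from these two statements.

\begin{proof}[Proof of Lemma~\ref{lem:polymers}]
By Lemma~\ref{lem:linked} and~\eqref{eq:codeg}, the polymers of size $k\le d/2$ contribute at most
\[ 2n(4d^2)^{k-1}\lambda^k\alpha^{k(d-k+1)} . \]
For $k\le7$ this is $O(nd^{2k-2}x^k)$. For $8\le k\le d/2$ it is at most $2n(4d^2\lambda\alpha^{d/2})^k$, and these terms sum to $O(nd^{16}x^4)=O(nx^3)$. Since $d^2x\le1$, it remains to show that large polymers contribute $O(nx^3)$.

By Lemmas~\ref{lem:t}--\ref{lem:given}, the contribution of $\cG_t$ is at most
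\[ 2n\exp\left(\frac{7t}{d^2}+\frac{Ct\log^2d}{rd}-\frac{cr^2pt}{\log d}\right)\le2ne^{-\eta t},\qquad\text{where }\eta:=\frac{cr^2p}{2\log d} . \]
The inequality holds by~\eqref{eq:cond} if $C_0$ is large enough. By~\eqref{eq:params}, $\eta\ge1/d$ and $\eta d^2/10\ge4\lambda pd$. The sum over $t\ge d^2/10$ is therefore $O(nde^{-4\lambda pd})$, which is $O(nx^3)$ by~\eqref{eq:params} and~\eqref{eq:x}.
\end{proof}

\subsection{Constructing the approximations}

This is the first stage of Sapozhenko's construction~\cite{Sap} (see also~\cite[Lemma~5.1]{Gal}), in a form suited to the hypercube.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $A\in\cG_t$ and $G:=N(A)$. We encode an approximation of $A$ by four small sets.

Let $X$ be a maximal subset of $A$ with all pairwise distances greater than $4$. The sets $N(N(u))$, $u\in X$, are disjoint subsets of $N(G)$ of size $1+\binom d2\ge d^2/3$. By Lemma~\ref{lem:t}, $|N(G)|\le|[A]|+dt\le8dt$, so $|X|\le24t/d$. By maximality, every vertex of $A$ is within distance $4$ of $X$. Hence the set $U$ of odd vertices within distance $5$ of $X$ contains $G$, and $|U|\le d^5|X|\le d^5t$.

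Next, let $T$ contain each vertex of $G$ independently with probability $\rho:=\frac{8\log d}{rd^2}$, and put
\[ Y:=N(T)\setminus[A],\qquad F_0:=N(N(T)\setminus Y),\qquad R:=H(A)\setminus F_0,\qquad F:=F_0\cup R . \]
Since $N(T)\setminus Y\subset[A]$, we have $H(A)\subset F\subset G$, and so $A\approx(F,U)$.

If $v$ is heavy, then $N(N(v)\cap A)$ is a subset of $G$ with at least $\psi(d-1)/2\ge rd^2/4$ vertices, because codegrees are at most two. If $T$ meets this set, then $v\in F_0$. Thus $\Pr(v\in R)\le e^{-\rho rd^2/4}=d^{-2}$. Also $|Y|\le e(T,\cE\setminus[A])$. Lemma~\ref{lem:t} now gives
\[ \E|T|\le7\rho dt,\qquad\E|Y|\le\rho dt,\qquad\E|R|\le7t/d . \]
We may therefore fix $T$ so that $W:=X\cup T\cup Y\cup R$ has size at most $s:=\frac{100t\log d}{rd}$.

The set $X$ is 10-linked, since $A$ is 2-linked and lies within distance $4$ of $X$. All of $W$ lies within distance $6$ of $X$, so $W$ is 10-linked too, and it contains an even vertex. By Lemma~\ref{lem:linked}, the number of possible quadruples $(X,T,Y,R)$ is at most $n\sum_{1\le k\le s}(4d^{10})^{k-1}16^k\le nd^{11s}$. The quadruple determines $(F,U)$.
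\end{proof}

\subsection{The weight of polymers with a given approximation}

\begin{proof}[Proof of Lemma~\ref{lem:given}]
Let $m:=\frac{rt}{24\log d}$, and let $\theta=c_0rp$ be as in Lemma~\ref{lem:local}. We split the sum in two.

\smallskip\noindent\emph{Many light vertices: $|L(A)|\ge m$.} Define
\[ h_v(k):=\begin{cases}\1_{\{v\notin F\}}&\text{if }k=0,\\ e^\theta\,\1_{\{v\in U\}}&\text{if }1\le k<\psi,\\ \1_{\{v\in F\}}&\text{if }k\ge\psi.\end{cases} \]
If $A\approx(F,U)$, then $\prod_vh_v(d_A(v))=e^{\theta|L(A)|}$. For $v\notin U$, the sum $\sum_kz_kh_v(k)^d$ equals $1$. For $v\in U$ it is at most $1+2e^{-\theta d}$ by Lemma~\ref{lem:local}, because only one of the alternatives $k=0$ and $k\ge\psi$ contributes. Lemma~\ref{lem:holder} gives
\[ \sum_{A\approx(F,U)}w(A)e^{\theta|L(A)|}\le(1+2e^{-\theta d})^{|U|/d}\le e^{t/d^2} . \]
By~\eqref{eq:params}, $t/d^2\le\theta m/2$. So the polymers with $|L(A)|\ge m$ have total weight at most $e^{-\theta m/2}$.

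\smallskip\noindent\emph{Few light vertices: $|L(A)|<m$.} The set $N(A)\setminus F$ is contained in $L(A)$, so it is a subset of $U$ with fewer than $m$ elements. Hence the number of possibilities for $N(A)$ is at most
\[ (ed^5t/m)^m\le d^{6m}=e^{rt/4} . \]
Fix one of them. This fixes the closure $S:=[A]$, and the definition of $\cG_t$ gives
\[ |H(A)|=|N(A)|-|L(A)|=|S|+t-2|L(A)|\ge|S|+t-2m . \]
Since $|H(A)|\le7dt$, Lemma~\ref{lem:local} gives $(1+\lambda q^\psi)^{|H(A)|}\le e^{t/d^2}$. Keeping only the factors of heavy vertices in the product defining $w(A)$, we get
\[ w(A)\le\lambda^{|A|}\left(\frac{1+\lambda q^\psi}{1+\lambda}\right)^{|H(A)|}\le\frac{\lambda^{|A|}}{(1+\lambda)^{|S|}}\cdot\frac{e^{t/d^2}}{(1+\lambda)^{t-2m}}\le\frac{\lambda^{|A|}}{(1+\lambda)^{|S|}}\cdot e^{-rt/2}, \]
where the last step uses $1+\lambda\ge e^r$. Summing over $A\subset S$ and then over $N(A)$ gives at most $e^{-rt/4}$.

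\smallskip
Both $\theta m/2$ and $rt/4$ are at least $cr^2pt/\log d$, which proves the lemma.
\end{proof}

\section{The expectation}\label{sec:expectation}

It remains to estimate $\log\Xi$. Truncation bounds of the following kind are classical for repulsive lattice gases (see~\cite{SS} for background), and we include a direct proof.

\begin{lemma}\label{lem:bonferroni}
Let $\cP$ be a set of polymers, and let $\Xi_\cP$ be the part of $\Xi$ coming from configurations $\Theta\subset\cP$. For $\gamma\in\cP$, let $D(\gamma):=\sum_{\gamma'\in\cP:\,\gamma'\not\sim\gamma}w(\gamma')$. Then
\[ 0\le\log\Xi_\cP-\sum_{\gamma\in\cP}w(\gamma)+\frac12\sum_{\gamma\in\cP}w(\gamma)D(\gamma)\le\frac12\sum_{\gamma\in\cP}w(\gamma)D(\gamma)^2 . \]
\end{lemma}
\begin{proof}
All polymers in this proof belong to $\cP$. Multiply each polymer weight by $\tau\in(0,1]$, let $\Xi(\tau)$ be the resulting partition function, and choose a configuration $\Theta$ with probability proportional to its weight. Let $\pi(\gamma)$ be the probability that all members of $\Theta$ are compatible with $\gamma$. Deleting polymers from a configuration shows that
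\[ \Pr(\gamma\in\Theta)=\tau w(\gamma)\pi(\gamma)\qquad\text{and}\qquad\Pr(\gamma,\gamma'\in\Theta)\le\tau^2w(\gamma)w(\gamma')\quad\text{for }\gamma\ne\gamma' . \]
In particular, $(\log\Xi(\tau))'=\E|\Theta|/\tau=\sum_\gamma w(\gamma)\pi(\gamma)$. The union bound and Bonferroni's inequality give
\[ 1-\tau D(\gamma)\le\pi(\gamma)\le1-\tau\sum_{\gamma'\not\sim\gamma}w(\gamma')\pi(\gamma')+\tfrac12\tau^2D(\gamma)^2 . \]
Insert the lower bound for $\pi(\gamma')$ on the right, multiply by $w(\gamma)$ and sum over $\gamma$. Since $\sum_\gamma w(\gamma)\sum_{\gamma'\not\sim\gamma}w(\gamma')D(\gamma')=\sum_\gamma w(\gamma)D(\gamma)^2$, we obtain
\[ 0\le(\log\Xi(\tau))'-\sum_\gamma w(\gamma)+\tau\sum_\gamma w(\gamma)D(\gamma)\le\tfrac32\tau^2\sum_\gamma w(\gamma)D(\gamma)^2 . \]
Now integrate from $0$ to $1$, using $\Xi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cP$ consist of the polymers of size one or two. Since $\Xi_\cP\le\Xi\le\Xi_\cP\prod_{\gamma\notin\cP}(1+w(\gamma))$, Lemma~\ref{lem:polymers} with $j=3$ gives
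\[ \log\Xi=\log\Xi_\cP+O(nd^4x^3) . \]
There are $n$ singletons, each of weight $x$. There are $\frac n2\binom d2$ pairs in $\cP$. The vertices of such a pair have two common neighbors, so its weight is $\lambda^2\alpha^{2d-4}f(2)^2=(4a+1)x^2$, where $a=O(1)$.

Each $\gamma\in\cP$ is incompatible with $O(d^2)$ singletons and $O(d^4)$ pairs, so $D(\gamma)=O(d^2x)$. For a singleton, $D(\gamma)=(1+\binom d2)x+O(d^4x^2)$. Therefore
\begin{align*}
\sum_{\gamma\in\cP}w(\gamma)&=nx+\tfrac n2\tbinom d2(4a+1)x^2,\\
\sum_{\gamma\in\cP}w(\gamma)D(\gamma)&=n\left(1+\tbinom d2\right)x^2+O(nd^4x^3),\qquad\sum_{\gamma\in\cP}w(\gamma)D(\gamma)^2=O(nd^4x^3),
\end{align*}
and Lemma~\ref{lem:bonferroni} yields
\[ \log\Xi=nx+2n\left(a\tbinom d2-\tfrac14\right)x^2+O(nd^4x^3) . \]
Substitute this into Proposition~\ref{prop:reduction}, with $n=2^{d-1}$ and $x=\lambda\alpha^d$. The error $O(e^{-n/d^5})$ there is absorbed, since $x\ge e^{-O(d)}$ by~\eqref{eq:x}.
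\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=\lambda_0=1$ in Theorem~\ref{thm:general}. Then $\alpha=1-\frac p2$ and $a=a(p)$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

For constant $\lambda$, a factor of $\log^3d$ separates our range from $p=o(\frac1d)$. Two logarithms are spent in Lemma~\ref{lem:count}, and the third on listing the light vertices. Does Theorem~\ref{thm:main} hold for all $p\ge\frac{C\log d}d$?

For small $\lambda$, the argument is less efficient. At $p=1$, condition~\eqref{eq:cond} is Galvin's condition $\lambda\ge\frac{C\log d}{d^{1/3}}$, while the longer arguments of~\cite{JMP,GKSW} reach $\lambda=d^{-1/2+o(1)}$. Hadas and Peled~\cite{HP} proved long-range order for the hard-core model on $Q_d$ when $\lambda\ge\frac{C\log d}d$, by combining entropy with a sparse sample and edge expansion, though their estimate of the partition function is less precise than the one considered here. Their result suggests asking whether Theorem~\ref{thm:general} holds for bounded $\lambda$ as soon as $\lambda p\ge\frac{C\log d}d$.

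We have treated only the expectation. The higher moments and the fluctuations of $i(Q_{d,p})$ are studied in~\cite{KS} and by Chowdhury, Ganguly and Winstein~\cite{CGW}. It would be interesting to know whether the moment formulas of~\cite{KS} also remain valid down to $p=d^{-1+o(1)}$.

\end{document}
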